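\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sha}{\mathrm{Sha}}

\begin{document}

\title[Equivariant BSD congruences modulo squares]{Equivariant Birch and Swinnerton-Dyer congruences modulo squares for arbitrarily ramified extensions}
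\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $A$ a principally polarised semistable abelian variety over a number field $K$, ordinary above $p$. Let $L/K$ be a finite Galois extension, with any Galois group and any ramification. The equivariant Tamagawa number conjecture predicts congruences modulo $p$ between the leading terms of the $L$-functions of $A$ over the intermediate fields. We show that, up to squares, they all follow from the classical Birch and Swinnerton-Dyer conjecture. For $p=3$ and the group $S_3$ the two conjectures are then equivalent. The main local step is a computation in the Galois cohomology of unramified twists of $\Z_p(1)$ over wildly ramified extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and $\chi$ a Dirichlet character of odd prime order $p$. Modular symbols show that the values $L(E,\chi,1)$ and $L(E,1)$, suitably normalised, are congruent modulo the prime above $p$. The formula of Birch and Swinnerton-Dyer (BSD) treats one $L$-value at a time and shows no trace of this congruence.

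For an abelian variety $A/K$ and a Galois extension $L/K$ with group $G$, the Equivariant Tamagawa Number Conjecture (ETNC) of Burns and Flach \cite{BF} predicts such congruences in general. They are what the conjecture over $\Z[G]$ adds to its version over a maximal order. In particular there is one congruence modulo $p$ for each \emph{$p$-relation}, by which we mean a formal sum $\Theta=\sum n_H[H]$ of subgroups of $G$ with
\[
\sum n_H\,\F_p[G/H]=0
\]
in the Grothendieck group $G_0(\F_p[G])$. These relations are studied in \cite{Sp}. The congruence reads $t(\Theta)=1$ in $\F_p^\times$. Here $t(\Theta)$ is the product $\prod L^*(A/L^H,1)^{n_H}$, normalised by a resolvent and divided by the determinant of a Selmer complex.

The local counterpart of the ETNC is the equivariant $\epsilon$-conjecture. For tamely ramified extensions it was proved by Breuning \cite{Br} for $\Z_p(1)$, and by Izychev and Venjakob \cite{IV} for the unramified twists of $\Z_p(1)$. Bley and Cobbe \cite{BC} treat certain weakly ramified extensions. Such results show that the global congruences are compatible with the functional equation. They do not produce the congruences.

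The closest global result is due to Burns, Macias Castillo and Wuthrich \cite[Thm.\ 6.1]{BMW}. For an elliptic curve and an $S_3$-extension in which no bad place ramifies, they deduce from BSD a relation modulo rational squares, and they use it to obtain the equivariant conjecture for a family of examples.

We prove that BSD forces $t(\Theta)$ to be a square, for every group $G$, every $p$-relation and abelian varieties of every dimension (Theorem \ref{main}). Call a place of $K$ \emph{dihedral} if its decomposition group has a dihedral subquotient of order $2p$. Our only local hypothesis is
\begin{quote}
(H) $A$ is semistable at every dihedral place, and the abelian part of its reduction is ordinary at every dihedral place above $p$.
\end{quote}
If $A$ is semistable everywhere and ordinary above $p$, then (H) holds for all $L/K$. Since $1$ is the only square in $\F_3^\times$, for $p=3$ we get the exact congruences, and for $G=S_3$ the whole ETNC (Corollary \ref{S3}). Behind this lies an unconditional formula for Selmer complexes (Theorem \ref{alg}).

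The proof has three parts. A self-dual Selmer complex has a Pfaffian, so its determinant modulo squares is given by local terms. The discrepancy between these terms and the local factors in BSD does not change under cyclic base change of degree $p$; this removes the places which are not dihedral, and makes wild ramification small compared with $p$. What remains above $p$ is a determinant of the kind considered in \cite{IV}, but for a wild extension with arbitrary ramification break, and we compute it directly.

Several ideas come from elsewhere. The study of BSD quotients modulo squares along relations between permutation representations is due to T.\ and V.\ Dokchitser \cite{DD}. Self-dual Selmer complexes and their skew-symmetric models are due to Nekov\'a\v{r} \cite{Ne} and to Mazur and Rubin \cite{MR}. Symplectic $L$-values modulo squares over function fields are the subject of \cite{AV}. Making an extension almost unramified in a cyclotomic tower goes back to Tate \cite{Ta}.

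The result falls short of the ETNC itself. It assumes BSD, it concerns only congruences modulo the first power of an odd prime, and for $p>3$ it gives them only up to squares. When a certain sum of ranks is odd, the conjecture also depends on a sign convention; see Remark \ref{signs}.

\begin{flushleft}
{\sc Notation and conventions}
\end{flushleft}
Throughout, $p$ is an odd prime and $A$ is a principally polarised abelian variety of dimension $g$ over a number field $K$. We put $T=T_pA$, $V=\Q_p\otimes T$, $G=\mathrm{Gal}(L/K)$, $\Lambda=\Z_p[G]$ and $L_v=K_v\otimes_KL$. We write $G_v$ for a decomposition group. The letter $S$ denotes a finite set of finite places of $K$ containing those above $p$, those of bad reduction and those ramified in $L$. Frobenius elements are arithmetic.

Let $\nu:\Q_p^\times\to\F_p^\times$ be reduction on $\Z_p^\times$, extended by $\nu(p)=1$. We write $x\sim y$ if $x$ and $y$ have the same image in $\F_p^\times/\F_p^{\times2}$. If $x$ is a function of the intermediate fields, then $x_\Theta=\prod x(L^H)^{n_H}$. The statement BSD$(A/F)$ includes analytic continuation, the finiteness of $\Sha(A/F)$, the rank formula and the leading term formula.

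\section{Galois cohomology}

For a $p$-relation $\Theta$ let $\Det_\Theta:K_1(\C_p[G])\to\C_p^\times$ be the determinant on the virtual representation $\sum n_H\C_p[G/H]$. The character of $\Theta$ has degree $0$ and trivial determinant, and it vanishes on subgroups of order prime to $p$. We also have
\begin{equation}\label{rank0}
\sum n_H\,\rk P^H=0\qquad\text{for every projective $\Lambda$-module $P$.}
\end{equation}
A determinant modulo $p$ depends only on composition factors, so $\Det_\Theta$ maps $K_1(\Lambda)$ into $1+p\Z_p$. Hence $\nu\circ\Det_\Theta$ induces
\[
d_\Theta:K_0(\Lambda,\Q_p)=K_1(\Q_p[G])/K_1(\Lambda)\longrightarrow\F_p^\times .
\]

Let $C$ be a perfect complex of $\Lambda$-modules whose rational cohomology lies in degrees $1$ and $2$, and let $h:H^1(C)_{\Q_p}\to H^2(C)_{\Q_p}$ be a $G$-isomorphism. Choose a projective representative $P^\bullet$ and splittings $P^i_{\Q_p}=B^i\oplus H^i\oplus B^{i+1}$, where $B^i$ denotes the coboundaries. The identity on the $B^i$ and $h$ give an isomorphism $P^{odd}_{\Q_p}\to P^{even}_{\Q_p}$. Its class $[C,h]\in K_0(\Lambda,\Q_p)$ is the refined Euler characteristic. It is additive in triangles whose rational boundary maps vanish, for compatible $h$. If $C_{\Q_p}$ is acyclic we write $[C]$.

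\begin{lemma}\label{lead}
Let $C(z)$ be a perfect complex over $\Lambda[[z]]$ with $C(0)=C$. Suppose that the Bockstein map $\beta:H^1(C)_{\Q_p}\to H^2(C)_{\Q_p}$, induced by the derivative of the differential, is bijective. Then $d_\Theta[C,\beta]=d_\Theta[C(p^N)]$ for $N\gg0$.
\end{lemma}

\begin{proof}
Invert $p$ and cancel the acyclic summands near $z=0$. A two-term complex with differential $z\beta+O(z^2)$ remains. So the two determinants differ by a factor $z^r(1+O(z))$, and $\nu$ of this factor is $1$ at $z=p^N$.
\end{proof}

Given perfect local conditions $U_v\to R\Gamma(L_v,T)$ for $v\in S$, the Selmer complex
\[
C(U)=\mathrm{Cone}\Big(R\Gamma(\cO_{L,S},T)\oplus\bigoplus_{v\in S}U_v\to\bigoplus_{v\in S}R\Gamma(L_v,T)\Big)[-1]
\]
is perfect over $\Lambda$.

Let $\bfe$ be a $\Q[G]$-basis of $\mathrm{Lie}(A_L)$. After multiplying $\bfe$ by a power of $p$, the exponential maps its $\Lambda$-span isomorphically onto a subgroup $X$ of $A(\Q_p\otimes L)$. Let $C(X)$ be the Selmer complex with the condition $X[-1]$ above $p$ and $0$ at the other places of $S$. Its rational cohomology is $H^1_f(L,V)$ in degree $1$ and, by Poitou--Tate duality, the dual of this space in degree $2$. The duality pairing $\langle\,,\rangle$ is canonical up to a universal sign, which we fix in \eqref{sign}. By the Euler characteristic formula the two spaces are isomorphic $G$-modules. An isomorphism $h$ between them is the same as a nondegenerate invariant form $\langle x,hy\rangle$. Over $L^H$ this form is restricted to the $H$-invariants and divided by $|H|$. We write $\disc(h)$ for its determinant modulo squares, regarded as a function of $L^H$.

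We call $U_v$ \emph{Lagrangian} if it has one of the following forms:
\begin{enumerate}
\item[(a)] $p\nmid|G_v|$ and $U_v=A(L_v)^\wedge_p[-1]$, with the Kummer map;
\item[(b)] $U_v=R\Gamma(L_v,T^+)$, where $T^+\subset T$ is saturated, isotropic and $G_{K_v}$-stable, and $R\Gamma(L_v,(T^+)^\perp/T^+)=0$.
\end{enumerate}

The \emph{basic relation} is the following one. Let $m$ be a power of $2$ dividing $p-1$, and let $G=C_p\rtimes C_m$ with faithful action. Put $F=L^{C_m}$, $k=L^{C_p}$ and
\[
\Theta_0=[C_m]-[G]-\tfrac{p-1}{m}[C_p].
\]
The restriction of $\Theta_0$ to $C_m$ is zero as a virtual $C_m$-set. In particular $\Theta_0$ is a $p$-relation.

\begin{proposition}\label{pf}
Let $G=C_p\rtimes C_m$ and let all $U_v$ be Lagrangian. Then, for every $h$,
\[
d_{\Theta_0}[C(U),h]\sim\disc(h)_{\Theta_0}.
\]
Moreover $\sum n_H\dim H^1(C(U))^H_{\Q_p}$ is even.
\end{proposition}

\begin{proof}
By Lemma \ref{dual}, $C(U)$ has a projective representative $P^0\to P^1\to P^2\to P^3$ with a perfect invariant pairing of degree $3$, such that $\langle dx,y\rangle$ is alternating on $P^1$. Put $Q=P^1\oplus P^3$. Then $P^{even}=Q^*$, and the isomorphism defining $[C(U),h]$ is an invariant bilinear form $\Phi$ on $Q_{\Q_p}$.

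Take the splitting of $P^2_{\Q_p}$ dual to that of $P^1_{\Q_p}$. Then $\Phi$ is the orthogonal sum of three forms: that of $h$ on $H^1$, an alternating form on $B^2$, and a form $\left(\begin{smallmatrix}0&M\\ \pm M^t&0\end{smallmatrix}\right)$ on $B^1\oplus B^3$. As $B^1\cong P^0_{\Q_p}$, formula \eqref{rank0} gives $\disc(\Phi)_{\Theta_0}\sim\disc(h)_{\Theta_0}$, and also the assertion on parity.

The projective modules $Q$ and $Q^*$ are rationally isomorphic, hence isomorphic. For any unimodular invariant form $s$ on $Q$ we have
\[
d_{\Theta_0}[C(U),h]\sim\disc(\Phi)_{\Theta_0}/\disc(s)_{\Theta_0}.
\]
Now $Q$ is a sum of modules $P\oplus P^*$ and of modules $\Ind_{C_m}^G\lambda$ with $\lambda^2=1$. On $P\oplus P^*$ take the hyperbolic form; it contributes $1$ by \eqref{rank0}. On $\Ind_{C_m}^G\lambda$ take the form with the standard orthonormal basis. Its discriminants for $H=C_m,G,C_p$ are $1/m,1/m,1$ if $\lambda=1$, and $1,1,1$ otherwise. So $\disc(s)_{\Theta_0}\sim1$.
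\end{proof}

\section{Comparison isomorphism and formulation of the conjecture}

Let $G$ be arbitrary again, and fix a $K$-basis $(e_i)$ of $\mathrm{Lie}(A)$. Consider
\begin{equation}\label{comp}
\C\otimes_\Q\mathrm{Lie}(A_L)\ \cong\bigoplus_{\sigma:L\to\C}\C\otimes_{\sigma,K}\mathrm{Lie}(A).
\end{equation}
The $e_i$, together with one extension to $L$ of each embedding of $K$, give a $\C[G]$-basis of the right hand side. Let $\cN_\Theta(\bfe)$ be $\Det_\Theta$ of the matrix which expresses $\bfe$ in this basis. It does not depend on the choices, because $\Theta$ has degree $0$ and trivial determinant. Suppose $\bfe=(a_je_i\otimes\gamma)$, where $(a_j)$ is a $\Z$-basis of $\cO_K$ and $\gamma$ generates a normal basis of $L/K$. Then we get a power of the norm resolvent:
\begin{equation}\label{res}
\cN_\Theta(\bfe)=N_{K/\Q}(R_\Theta(\gamma))^g,\qquad R_\Theta(\gamma)=\Det_\Theta\Big(\sum_{s\in G}s(\gamma)s^{-1}\Big)\in K^\times .
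\end{equation}
In particular $\cN_\Theta(\bfe)\in\Q^\times$ for all $\bfe$.

The $\Z[\frac12][G]$-module $H_1(A(\mathbb{R}\otimes L)^0,\Z[\frac12])$ is free. Let $\Omega(\bfe)\in K_1(\mathbb{R}[G])$ be the period, that is, the class of the matrix which expresses a basis of this module in terms of $\bfe$. The period map followed by \eqref{comp} is a sum, over the infinite places, of maps induced from the groups $G_v$, and we take the basis to be induced as well. These groups have order at most $2$. Hence
\[
\Det_\Theta\,\Omega(\bfe)=\cN_\Theta(\bfe)^{-1}.
\]

Fix an isomorphism $\C\cong\C_p$. Assume that $\Sha(A/L)$ is finite, so that the N\'eron--Tate pairing defines an isomorphism $h_{NT}$ over $\C_p$. Let $L_S^*\in K_1(\C_p[G])$ be the vector of leading terms at $1$ of the Artin twists of the $L$-function of $A$, with the Euler factors in $S$ removed. We use the $p$-part of the ETNC in the form given to it in \cite[\S3 and Appendix A]{BM}.

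\begin{conjecture}[ETNC$_p(A,L/K)$]\label{conj}
The class of $L_S^*/\Omega(\bfe)$ in $K_0(\Lambda,\C_p)$ equals $[C(X),h_{NT}]$.
\end{conjecture}

For trivial $G$ this is the $p$-part of the BSD formula. For a $p$-relation $\Theta$ the conjecture predicts the triviality of
\begin{equation}\label{t}
t(\Theta)=\frac{L_S^*(A)_\Theta\cdot\cN_\Theta(\bfe)}{\Det_\Theta[C(X),h_{NT}]}\ \in\ \C_p^\times/(1+p\Z_p).
\end{equation}
This element involves only the $L$-functions of $A$ over the fields $L^H$. It is multiplicative in $\Theta$, it depends only on the character of $\Theta$, and it is unchanged by induction and inflation. If BSD$(A/L^H)$ holds whenever $n_H\neq0$, then the case of trivial $G$ shows that $t(\Theta)\in\F_p^\times$.

We now define the algebraic counterpart of $t(\Theta)$. Fix a nonzero invariant $g$-form $\omega$ on $A$. For an intermediate field $F'$, let $\vol_v(F')$ be the volume of $A(K_v\otimes_KF')$ with respect to $\omega$ and the self-dual Haar measures. The product $\vol_{v,\Theta}$ does not depend on $\omega$. With no assumption on $\Sha$, put
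\begin{equation}\label{D}
D(\Theta)=\nu\Big(\cN_\Theta(\bfe)\,\disc(h)_\Theta\prod_{v\in S}\vol_{v,\Theta}\Big)\Big/d_\Theta[C(X),h]\ \in\ \F_p^\times/\F_p^{\times2}.
\end{equation}
A change of $\bfe$ or of $h$ multiplies numerator and denominator by the same determinant. Adding a place to $S$ multiplies both by the same Euler factors $|A(\kappa_w)|/|\kappa_w|^g$, where $\kappa_w$ is the residue field. So $D(\Theta)$ is independent of $\bfe$, $h$ and $S$. It too is multiplicative, and unchanged by induction and inflation.

\begin{proposition}\label{tD}
Let $G=C_p\rtimes C_m$. If BSD holds for $A$ over $K$, $k$ and $F$, then $t(\Theta_0)\sim D(\Theta_0)$.
\end{proposition}

\begin{proof}
Every rational representation of $G$ is a summand of a sum of copies of $\Q[G/C_m]$ and $\Q[G/C_p]$. Hence $\Sha(A/L)$ is finite. For large $S$ the BSD formula reads
\[
L_S^*(A/F')=\frac{\mathrm{Reg}(A/F')\,|\Sha(A/F')|}{|A(F')_{tors}|^2}\prod_{v\in S\text{ or }v|\infty}\vol_v(F').
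\]
The infinite places cancel in the product over $\Theta_0$. In \eqref{D} take for $h$ a positive definite invariant rational form on $A(L)$. Comparing with \eqref{t} we find $t(\Theta_0)\sim|\Sha|_{\Theta_0}D(\Theta_0)$.

By Poonen and Stoll \cite{PS} there is a class $c\in\Sha[2]$, compatible with base change, such that $|\Sha|$ is a square if its Cassels--Tate self-pairing vanishes, and twice a square otherwise. In a field extension this self-pairing is multiplied by the degree. Here $[F:K]$ is odd, and one of $[k:K]$ and $(p-1)/m$ is even. Thus $|\Sha|_{\Theta_0}$ is a square.
\end{proof}

\section{Reduction to the dihedral places}

In this section and the next two, $G=C_p\rtimes C_m$, $\Theta=\Theta_0$, and (H) holds. Our aim is to show that $D(\Theta)=1$.

\begin{proposition}\label{bc}
Let $K'/K$ be cyclic of degree $p$ and linearly disjoint from $L$. Then $D(\Theta)$ is the same for $L/K$ and for $LK'/K'$.
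\end{proposition}

\begin{proof}
Put $\Delta=\mathrm{Gal}(K'/K)$ and work with the extension $LK'/K$. The quotient of the two invariants is $D(\Theta')$, where
\[
\Theta'=\sum n_H\big([H\times1]-[H\times\Delta]\big).
\]
The character of $\Theta'$ is the sum of the twists of that of $\Theta$ by the nontrivial characters of $\Delta$. Note that $\nu$ is trivial on norms from $\Q_p(\mu_p)$. We check the factors of \eqref{D} in turn.

The values of $\Det_{\Theta'}$ on $K_1(\Q_p[G\times\Delta])$ are such norms, so $d_{\Theta'}=1$. Each twist of $\Theta$ has trivial determinant, so $R_{\Theta'}(\gamma)$ is a norm from $K\otimes_\Q\Q(\mu_p)$. It follows that $\nu(\cN_{\Theta'}(\bfe))=1$, and that $\nu(|R_{\Theta'}(\gamma)|_v)=1$ for every finite $v$.

The Selmer space over $L^HK'$ is the orthogonal sum of that over $L^H$, with its form multiplied by $p$, and of a $\Q_p(\mu_p)$-vector space. A $\Delta$-invariant form on the latter differs from a standard trace form by a $\Q_p(\mu_p)$-linear map. Its discriminant is therefore a power of $p$ times a norm times a square. Hence $\disc(h)_{\Theta'}\sim1$.

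Finally let $v\in S$. Let $M$ be the quotient of $A(K_v\otimes LK')$ by the exponential of a small multiple of $\bigoplus_i\cO_{K_v}[G\times\Delta]\,e_i\otimes\gamma$. This subgroup is cohomologically trivial. The discriminant of the invariants of $\cO_{K_v}[G\times\Delta]\gamma$ under a subgroup is the square of the corresponding resolvent. Therefore
\[
\vol_{v,\Theta'}=|R_{\Theta'}(\gamma)|_v^g\prod_H\big(|M^H|/|M^{H\times\Delta}|\big)^{n_H}.
\]
Counting the orbits of $\Delta$ on the prime-to-$p$ part of $M^H$ shows that $\nu$ is $1$ on each factor.
\end{proof}

We use this twice. By the Grunwald--Wang theorem we can choose $K'$ with completion $L_w$ at each $v\in S$ for which $G_v=C_p$. We also make it ramified at some place outside $S$, so that it is disjoint from $L$. After this base change we may assume:
\begin{enumerate}
\item[(i)] for $v\in S$, either $p\nmid|G_v|$, or $v$ is dihedral and $G_v=C_p\rtimes C_f$ with $f$ even.
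\end{enumerate}
If there are dihedral places, then $G$ has no quotient of order $p$, and we can pass to any layer of the cyclotomic $\Z_p$-extension. The groups $G_v$ in (i) do not change. At a dihedral place $C_p$ is the commutator subgroup of $G_v$, so it lies in the inertia group. If $v|p$, the break $b$ of $L_w/k_w$ stays bounded along the tower, because the Herbrand function of a ramified $\Z_p$-extension takes finite values. The absolute ramification index tends to infinity. So we may also assume:
\begin{enumerate}
\item[(ii)] at each dihedral $v|p$, the valuation of $p$ in $L_w$ exceeds any prescribed function of $b$ and $p$. In particular $p\nmid b$, since $p\mid b$ would force this valuation to be $(p-1)b$.
\end{enumerate}

Let $v$ be dihedral. We write $K_v$, $F_v$, $k_v$ for the fixed fields of $G_v$, $C_f$, $C_p$ in $L_w$. The restriction of $\Theta$ to $G_v$ is the basic relation of $G_v$. Put $n=(p-1)/f$. Let $\kappa$ be the residue field of $k_v$, let $f'$ be the residue degree of $k_v/K_v$, and let $\psi$ be the Frobenius of $k_v$.

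We recall the description of semistable reduction in \cite[Exp.\ IX]{SGA}. The identity component of the special fibre is an extension of an abelian variety $\bar B$ by a torus $\bar S$. The character group $\Xi$ of $\bar S$ carries the positive definite monodromy pairing $\mu$, which under base change is multiplied by the ramification index. The component group is $\Xi^*/\mu\Xi$. There is a filtration $T^t\subset T^{fin}\subset T$ with graded pieces $\Xi^*\otimes\Z_p(1)$, $B$ and $\Xi\otimes\Z_p$, and $T^{fin}=(T^t)^\perp$.

We define $T^+$ as follows.
\begin{itemize}
\item If $v|p$, it is the Tate module of the formal group. By (H) it equals $W(1)$, with $W$ unramified of rank $g$, and $(T^+)^\perp=T^+$.
\item If $v\nmid p$, the inertia group is $C_p$, and the order $q$ of the residue field of $K_v$ has order $f=f'$ modulo $p$. Decompose $B=T_p\bar B$ as $B^+\oplus B^-\oplus B''$, according as the eigenvalues of Frobenius modulo $p$ lie in $\langle q^2\rangle$, in $q\langle q^2\rangle$, or in neither. As $f$ is even, $B^+$ and $B^-$ are isotropic and dual to each other. Also $R\Gamma(L_w,B'')=0$. We let $T^+$ be the preimage of $B^+$ in $T^{fin}$.
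\end{itemize}
Take $U_v$ of type (b) at the dihedral places and of type (a) at the other places of $S$. Choose $\bfe$ as in \eqref{res}, so that $X=\bigoplus_{v|p} X_v$, and put $X_v=0$ for $v\nmid p$. Let $Z_v$ be the cone of $X_v[-1]\to U_v$. We get a triangle
\begin{equation}\label{tri}
C(X)\to C(U)\to\bigoplus_{v\in S}Z_v .
\end{equation}

Only the tori contribute to the rational cohomology of the $Z_v$. Over any intermediate field, a place $w$ above a dihedral place $v$ contributes $\Hom(\Xi_w,\Q_p)$ to $H^1$ through the valuation, and the same space to $H^2$ through the invariant map. Here $\Xi_w$ is the part of $\Xi$ fixed by the Frobenius of $w$.

Let $Z_v(z)$ be the family obtained by twisting $T^+$, and the formal group if $v|p$, by the unramified character which sends the Frobenius of $K_v$ to $1+z$. Its Bockstein map $\beta_v$ is the cup product with an unramified class. By local class field theory it is multiplication by $\pm f_w$, where $f_w$ is the residue degree of $w$ over $v$.

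There is a natural map
\[
j:\Xi_w\otimes\Q_p=H^0(w,V/V^+)\to H^1(C(U))_{\Q_p}.
\]
Its composite with the map to $H^1(Z_v)_{\Q_p}$ is $\pm\mu_w$. This is bijective, so the rational boundary maps of \eqref{tri} vanish. The pairing of $j(\lambda)$ with a class in $H^2(C(U))$ is, up to sign, the value at $\lambda$ of the image of that class in $H^2(Z_v)$. Thus $h$ and the $\beta_v$ define a block triangular form on $H^1(C(U))_{\Q_p}$, with diagonal blocks $h$ and $\varepsilon f_w\mu_w$. The sign $\varepsilon$ depends only on the conventions for cones, cup products and the Weil pairing, and it changes when the duality pairing is replaced by its negative. We fix the sign of the duality pairing by requiring
\begin{equation}\label{sign}
\varepsilon=-1 .
\end{equation}

Proposition \ref{pf} and \eqref{tri} now give $D(\Theta)=\prod_{v\in S}D_v$, where
\begin{equation}\label{Dv}
D_v\sim\vol_{v,\Theta}\cdot N_{K_v/\Q_p}(R_\Theta(\gamma))^g\cdot\disc(-f'\mu_{k_v}\mid\Xi^\psi)^n\cdot d_\Theta[Z_v,\beta_v].
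\end{equation}
The second factor occurs only for $v|p$, and the third only for dihedral $v$. The discriminants over $F_v$ and $K_v$ have cancelled, because $F_v/K_v$ is totally ramified of degree $p$.

The value of $D_v$ does not change if $\gamma$ is replaced by any generator of $L_v$ over $K_v[G]$. We take a generator supported on one factor $L_w$. Then every term depends only on the restriction of $\Theta$ to $G_v$. If $p\nmid|G_v|$, this restriction is zero as a virtual $G_v$-set, so $D_v=1$.

Two formulas will be used at all dihedral places. The Tamagawa numbers over $F_v$ and $K_v$ differ by a power of $p$, and the N\'eron differential is stable under base change. Writing $c$ for the Tamagawa number over $k_v$, we obtain
\begin{equation}\label{vol}
\vol_{v,\Theta}\sim\big(c\,|\bar S(\kappa)|\,|\bar B(\kappa)|\big)^n\cdot
\begin{cases}(-1)^{gn}&\text{if }v\nmid p,\\ 1&\text{if }v\mid p.\end{cases}
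\end{equation}
Indeed, for $v\nmid p$ we have $|\kappa|\equiv1$, and the discriminant of $F_v/K_v$ contributes $q^{-g(p-1)/2}\equiv(-1)^{gn}$ modulo $p$. For $v|p$ these factors are powers of $p$.

Next put $r=\rk\Xi^\psi$ and $u=(1+p^N)^{f'}$ with $N\gg0$. Since $\nu(1-u^{\pm1})=\mp f'$, Lemma \ref{tam} gives
\begin{equation}\label{toric}
\disc(-f'\mu_{k_v}\mid\Xi^\psi)\cdot\det\big(1-(u\psi)^{\pm1}\mid\Xi^*\big)\sim(\pm1)^r\,c .
\end{equation}

\section{Tamely ramified places}

\begin{proposition}\label{tame}
If $v\nmid p$ is dihedral, then $D_v=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lead} we may replace $[Z_v,\beta_v]$ by $[Z_v(p^N)]$. Let $\varphi$ be the Frobenius of $K_v$. The complex $Z_v(p^N)$ is the fibre of $1-\varphi$ on the cohomology of inertia, which is a perfect complex of $\Lambda$-modules. So its class is the determinant of $1-\varphi$ on the rational $H^1$ of inertia, divided by that on $H^0$. The contributions of $F_v$ and $K_v$ cancel, and we are left with
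\[
d_\Theta[Z_v,\beta_v]\sim\big(\det(1-q^{-f}u\psi\mid T^+)\,\det(1-u\psi\mid T^+)\big)^n .
\]
We may put $u=1$ in every factor which does not then vanish.

On $T^t$ the two determinants are $\det(1-u\psi\mid\Xi^*)$ and $(-1)^{\dim\bar S}|\bar S(\kappa)|$. Here we use that $\psi=\varphi^f$ has determinant $1$ on $\Xi$.

On $B^+$ their product is
\[
\det(1-\psi^{-1}\mid B^-)\det(1-\psi\mid B^+)\sim(-1)^{\rk B^+}\det(1-\psi\mid B^+\oplus B^-),
\]
because $\psi$ is unipotent on $B^-/p$.

On $B''/p$ the operator $\xi=\varphi^{f/2}$ multiplies the symplectic form by $-1$. Hence $\det\xi=(-1)^{\rk B''/2}$, and the form $\langle(\xi^{-1}-\xi)x,y\rangle$ is alternating and nondegenerate. Since $1-\psi=\xi(\xi^{-1}-\xi)$, we get $\det(1-\psi\mid B'')\sim(-1)^{\rk B''/2}$. So the contribution of $B^+$ is $(-1)^{\dim\bar B}|\bar B(\kappa)|$ up to squares. Altogether
\[
d_\Theta[Z_v,\beta_v]\sim\big((-1)^g\,|\bar S(\kappa)|\,|\bar B(\kappa)|\det(1-u\psi\mid\Xi^*)\big)^n .
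\]
The claim follows from \eqref{Dv}, \eqref{vol} and \eqref{toric}.
\end{proof}

\section{Wildly ramified places}

Let $v|p$ be dihedral. In this section $K,F,k,L$ denote the local fields. Put $\Gamma=\mathrm{Gal}(L/k)=\langle\sigma\rangle$ and $|\kappa|=p^d$. Let $\pi$ be a prime element of $L$, chosen in $F$ if $k/K$ is unramified. Define $\eta\in\kappa^\times$ by
\[
\sigma(\pi)/\pi=1+\eta\pi^b+\cdots .
\]
If $k/K$ is ramified, the involution in $C_f$ lies in the inertia group. It acts on $\Gamma$ through $(-1)^b$ \cite[IV, Prop.\ 9]{Se}, and it inverts $\Gamma$. Thus
\begin{equation}\label{parity}
\text{if $b$ is even, then $k/K$ is unramified and $d$ is even.}
\end{equation}

Choose $x\in F$ with $v_L(x)=b+pM$ and $b+f\le M<b+2f$, and put $\fa=\cO_k[\Gamma]x$. For $0\le j<p$ the element $(\sigma-1)^jx$ has valuation $b+pM+jb$, and these numbers are distinct modulo $p$. It follows that $\fa\supset\pi^{p(b+M)}\cO_L$ and $\fa^2\subset\pi_K\fa$. As $k/K$ is tame, $\cO_k$ has a normal basis generator $\gamma_0$ over $\cO_K$. Then $\fa$ is free over $\cO_K[G_v]$ with generator $\gamma=\gamma_0x$.

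\begin{lemma}\label{resone}
The resolvent $R_\Theta(\gamma)$ is a principal unit.
\end{lemma}

\begin{proof}
It is the quotient of the determinants of $\sum s(\gamma)s^{-1}\in\cO_L[G_v]$ on two permutation modules with the same composition factors modulo $p$. These determinants are congruent modulo $p$. Their squares are discriminants of lattices of invariants of $\fa$, so their valuations are bounded in terms of $b$ and $p$. Now use (ii).
\end{proof}

Let $\breve L$ be the completed maximal unramified extension of $L$, with Frobenius $\phi$ over $L$, and put $\breve\fa=\cO_{\breve k}\,\fa$. For an unramified $\Z_p$-representation $W$ of $G_K$ of rank $g$, let $Z(W)$ be the cone of the Kummer map
\[
\big((1+\breve\fa)\otimes W\big)^{\phi=1}[-1]\longrightarrow R\Gamma(L,W(1)).
\]
The subgroups $1+\pi_K^i\breve\fa$ filter the source, and the quotients are free over $\F_p[G_v]$. So $Z(W)$ is perfect, and replacing $\fa$ by $\pi_K^i\fa$ does not change $d_\Theta[Z(W)]$.

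\begin{proposition}\label{wild}
If $\det(\psi-1\mid W)\ne0$, then $d_\Theta[Z(W)]\sim\det(1-\psi^{-1}\mid W)^n$.
\end{proposition}

\begin{proof}
\emph{Step 1. Restriction to $\Gamma$.} Put $R=\Z_p[\Gamma]$ and let $\chi$ be a nontrivial character of $\Gamma$. Choose $\varpi$ with $\varpi^{p-1}=-p$ and $\varpi\equiv\chi(\sigma)-1$ modulo $\varpi^2$. Let $\tau\in R$ have augmentation $0$ and $\chi(\tau)=\varpi$. The norm element of $R$ is then $\mathsf N=p+\tau^{p-1}$.

The character of $\Theta$ is the sum of the $n$ conjugates of $\Ind\,\chi$, minus $n\,\Ind\,1$. The field of values of $\Ind\,\chi$ is $\Q_p(\varpi^f)$, and $-\varpi^f$ has norm $p$. Suppose that the restriction of a class to $\Gamma$ has components $\Det_1$ and $\Det_\chi=u_0\varpi^{a}$, with $u_0$ a unit. Then $f\mid a$, and the value of $d_\Theta$ on the class is
\begin{equation}\label{restr}
\big((-1)^{a/f}\,\bar u_0/\nu(\Det_1)\big)^n .
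\end{equation}

\emph{Step 2. The unit filtration.} Let $Q$ be the quotient of the $p$-completion of $\breve L^\times$ by $1+\breve\fa$, and let $Q^i$ be the image of the $i$-th unit group. By Kummer theory over $\breve L$, as in \cite[\S2]{IV}, $Z(W)$ is the complex $\phi-1:Q\otimes W\to Q\otimes W$ in degrees $1,2$.

For $i\ge1$ the graded piece $Q^i/Q^{i+1}$ vanishes if $i\in v_L(\fa)$. Otherwise it is $\overline{\F}_p$, by $a\mapsto1+a\pi^i$; let $I$ be the set of these $i$. By Lang's theorem $(Q^1\otimes W)^{\phi=1}$ has a graded piece
\[
E=(\overline{\F}_p\otimes W)^{\phi=1}
\]
for each $i\in I$. This space has dimension $dg$ over $\F_p$. The map $\Fr:a\mapsto a^p$ acts on it with characteristic polynomial $\det(\mathsf X^d-\psi^{-1})$.

On graded pieces $\tau$ sends degree $i$ to degree $i+b$, by multiplication with $i\eta$. Divide $I$ into chains $i,i+b,i+2b,\dots$, each stopping at its first multiple of $p$. The chains start at $1,\dots,b-1$ and at $b+pj$ with $0\le j<M$. They end at $p,2p,\dots,p(b+M-1)$. By (ii), $\mathsf N$ acts in the starting degrees as follows (compare \cite[V, \S3]{Se}):
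\[
\begin{array}{lll}
i<b:&\text{to degree }pi,&a\mapsto a^p;\\
i=b:&\text{to degree }pb,&a\mapsto a^p-\eta^{p-1}a;\\
i>b:&\text{to degree }i+(p-1)b,&a\mapsto-\eta^{p-1}a.
\end{array}
\]
For $i\ge b$ the target is the end of the same chain, and $\tau^{p-1}$ acts along that chain by $-\eta^{p-1}$. For $i<b$ put $j_i=\lfloor pi/b\rfloor$. The target is then the end of the chain starting at $i'=pi-j_ib$, and $\tau^{j_i}$ acts along it by
\[
c_i=j_i!\,(-b\eta)^{j_i}.
\]

\emph{Step 3. A free resolution.} Write $\rho\mapsto\pi^\rho$ for the $R$-linear map $R\otimes W\to Q\otimes W$ with $1\otimes w\mapsto\pi\otimes w$. It is surjective onto the cokernel of $\phi-1$. So $Z(W)$ is quasi-isomorphic to $[N\to R\otimes W]$, where
\[
N=\{(y,\rho)\in(Q\otimes W)\oplus(R\otimes W):(\phi-1)y=\pi^\rho\}.
\]
For $i\geq1$, say that $(y,\rho)$ has weight $\ge i$ if $y\in Q^i\otimes W$ and $\rho\in\tau^jR\otimes W$ with $jb\ge i$. Give weight $0$ to the elements $z_w=(\pi\otimes w,(\psi-1)w)$. The operator $\tau$ raises weights by $b$. Putting $y=1+a\eta\pi^b$ and $\rho=\tau w$ identifies the graded piece of weight $b$ with
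\[
Y=\{(a,w)\in(\overline{\F}_p\otimes W)\oplus W/p:(\phi-1)a=w\}.
\]
The class of $\tau z_w$ in $Y$ is $\iota(w)=(w,(\psi-1)w)$. The map $\wp(a,w)=(a-\Fr\,a,0)$ and the second projection give an exact sequence
\begin{equation}\label{Y}
0\to Y/\iota(W)\xrightarrow{\ \wp\ }Y\to W/p\to0 .
\end{equation}

We choose three kinds of elements of $N$:
\begin{itemize}
\item for each start $i\ne b$, lifts $x$ (with $\rho=0$) of a fixed basis of $E$ in degree $i$;
\item lifts $t$ of a basis of $Y/\iota(W)$;
\item the $z_w$, for $w$ in a basis of $W$.
\end{itemize}
There are $s=dg(b+M-1)$ elements of the first two kinds. Their images, and those of the $z_w$, under powers of $\tau$ span every graded piece of $N$. By successive approximation, any element of weight $\ge i$ is a $\Z_p$-linear combination of such images of weight $\ge i$.

Expand the elements $\mathsf Nx$ and $\mathsf Nt$ in this way. By Step 2 the leading terms can be taken to be
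\begin{equation}\label{leading}
\mathsf Nx\equiv\tau^{j_i}c_i^{-1}\Fr\,x\quad(i<b),\qquad
\mathsf Nt\equiv\tau^{p-1}\wp(t),\qquad
\mathsf Nx\equiv\tau^{p-1}x\quad(i>b),
\end{equation}
where in the first formula $\Fr\,x$ is placed in degree $i'$. These $s$ relations define a complex
\[
P:\quad R^s\to R^{s+g}\to R\otimes W
\]
in degrees $0,1,2$, with a map to $[N\to R\otimes W]$.

\emph{Step 4. The two determinants.} At the trivial character $\mathsf N$ becomes $p$ and $\tau$ becomes $0$. The relation matrix involves only the $x$ and $t$, and it is $p$ minus a matrix which strictly raises weights. The last map is $\psi-1$ on the $z_w$ and zero on the other generators. Hence
\[
\Det_1[P]=p^{-s}\det(\psi-1).
\]

At $\chi$ the element $\mathsf N$ becomes $0$ and $\tau$ becomes $\varpi$. Give each relation the weight of its leading term, and rescale each basis vector of weight $i$ by $\varpi^{-i/b}$. The differentials become integral. By \eqref{leading} their reduction is the direct sum of three exact complexes:
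\begin{itemize}
\item the map $-1$ on $E^{M-1}$;
\item the sequence \eqref{Y}, with $-\wp$ in place of $\wp$;
\item the automorphism of $E^{b-1}$ which sends factor $i$ to factor $i'$ by $-c_i^{-1}\Fr$.
\end{itemize}
Let $\delta$ be the determinant of this last automorphism over $\F_p$.

To treat \eqref{Y}, put $\Pi=\mathsf X^d\psi-1$. The space $Y$ consists of the $a$ killed by $(\Fr-1)\Pi(\Fr)$. A normal basis of trace $1$ of a large finite field identifies it with $(W/p)[\mathsf X]/(\mathsf X-1)\Pi$. Here $\Fr$ becomes $\mathsf X$, $\iota(w)$ becomes $\Pi w$, and the projection becomes evaluation at $\mathsf X=1$. Take $t=\mathsf X^jw$ with $0\le j<d$, and split the projection by the constant polynomials. Relative to the basis $(\mathsf X^jw)_{0\le j\le d}$, the basis $(t,\iota w)$ has determinant $\det\psi$, and the basis $(\wp t,w)$ has determinant $1$. Therefore
\[
\Det_\chi[P]^{-1}=\varpi^{a}u_1,\qquad a=dg(p-1)\Big(\frac{b-1}2+M\Big),\qquad\bar u_1=(-1)^{dgM}\,\delta/\det\psi .
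\]

In particular $P$ is rationally acyclic. So the kernel of $R^{s+g}/R^s\to N$ is finite and cohomologically trivial. The derived $\Gamma$-invariants of $Z(W)$ form the analogous complex for $k$ and $\fa^\Gamma=\pi_k^{b+M}\cO_k$. Its $H^1$ has order $p^s$ and its $H^2$ is $W/(\psi-1)W$. This matches the valuation of $\Det_1[P]$. The kernel thus has no $\Gamma$-invariants, so it vanishes, and $P$ represents $Z(W)$. Now \eqref{restr} gives
\begin{equation}\label{almost}
d_\Theta[Z(W)]\sim\big((-1)^{a/f+dgM}\,\delta\,\det(1-\psi^{-1}\mid W)\big)^n .
\end{equation}

\emph{Step 5. The constant.} Let $\epsilon_b$ be the sign of the permutation $i\mapsto i'$, which is multiplication by $p$ modulo $b$. Then
\[
\delta=\epsilon_b^{dg}\cdot\det(-\psi)^{1-b}\cdot\prod_{i=1}^{b-1}N_{\kappa/\F_p}(c_i)^{-g}.
\]
We have $j_i+j_{b-i}=p-1$, so Wilson's theorem gives $c_ic_{b-i}=(-1)^{j_i+1}\eta^{p-1}$. The element $\eta^{p-1}$ has norm $1$. By \eqref{parity}, $\det(\psi)^{1-b}$ is a square: if $b$ is even, then $\psi$ is an even power of the Frobenius of $K$.

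Suppose $b$ is odd. By the lemmas of Zolotarev and Eisenstein, both $\epsilon_b$ and $\prod_{i<b/2}(-1)^{j_i}$ equal the Jacobi symbol $(\frac pb)$. Hence
\[
\delta\sim(-1)^{dg(b-1)/2}.
\]

Suppose $b$ is even. Then $d$ is even, and in the product only $i=b/2$ matters. We get
\[
\delta\sim\Big(-\big(\tfrac{p-1}2!\big)^{d}\,\eta^{(p^d-1)/2}\Big)^g,
\]
and the right hand side is $\pm1$.

If $p\equiv1\bmod4$, then $-1$ is a square and \eqref{almost} is the assertion. Let $p\equiv3\bmod4$. Then $f=2$ and $(-1)^{a/f+dgM}=(-1)^{dg(b-1)/2}$. For odd $b$ this cancels $\delta$. For even $b$ we have $\frac{p-1}2!=\pm1$. Moreover the Frobenius of $k/K$ fixes $\pi$ and inverts $\sigma$, so $\eta^{q}=-\eta$ with $q=p^{d/2}$. Thus
\[
\eta^{(p^d-1)/2}=(-1)^{(q+1)/2}=-(-1)^{d/2},
\]
and $\delta\sim(-1)^{dg/2}$. This again cancels the sign in \eqref{almost}.
\end{proof}

\begin{corollary}\label{wildD}
If $v|p$ is dihedral, then $D_v=1$.
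\end{corollary}

\begin{proof}
Take $\gamma$ as above. By Lemma \ref{resone} the resolvent drops out of \eqref{Dv}. The formal group of $A$ is the formal torus with cocharacter module $W=T^+(-1)$. The choice of a lattice in $\mathrm{Lie}(A)$ does not matter, since $\Theta$ has degree $0$. So Lemma \ref{lead} and Proposition \ref{wild}, applied to the twist of $W$, give
\[
d_\Theta[Z_v,\beta_v]\sim\det\big(1-(u\psi)^{-1}\mid W\big)^n .
\]
The module $W$ is an extension of the dual of $T_p\bar B(\bar\kappa)$ by $\Xi^*\otimes\Z_p$. On the former, $\psi^{-1}$ has as eigenvalues the unit roots of $\bar B$, so its contribution has the same image under $\nu$ as $|\bar B(\kappa)|$. Finally
\[
|\bar S(\kappa)|=\det(p^d-\psi\mid\Xi)\equiv(-1)^r\pmod p .
\]
The claim follows from \eqref{Dv}, \eqref{vol} and \eqref{toric}.
\end{proof}

\section{The main theorem}

The reductions of Section 4, Proposition \ref{tame} and Corollary \ref{wildD} prove the following statement, which depends on no conjecture.

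\begin{theorem}\label{alg}
Let $G=C_p\rtimes C_m$, where $m$ is a power of $2$ and the action is faithful. If (H) holds, then $D(\Theta_0)=1$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{main}
Let $p$ be an odd prime, $L/K$ a finite Galois extension of number fields with group $G$, and $A/K$ a principally polarised abelian variety satisfying (H). Assume BSD for $A$ over all intermediate fields of $L/K$. Then $t(\Theta)$ is a square in $\F_p^\times$ for every $p$-relation $\Theta$ of $G$. In particular, if $p=3$ then $t(\Theta)=1$, as Conjecture \ref{conj} predicts.
\end{theorem}

\begin{proof}
Hypothesis (H) passes to subquotients of $G$. So Proposition \ref{tD} and Theorem \ref{alg} prove the claim for every relation obtained from a basic relation by inflation and induction.

By Solomon's induction theorem \cite{So}, an odd multiple of the trivial character is an integral combination of characters $\Ind_{G'}^G1$, where $G'$ is an extension of a $2$-group by a cyclic group of odd order. Multiplying by $\Theta$, we may assume that $G$ itself has this form. Its Sylow $p$-subgroup $C$ is then cyclic and normal.

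Let $J$ be a subgroup which does not contain $C$. Let $C_1\subset C$ contain $J\cap C$ with index $p$, and put $J'=JC_1$. The group $J'$ acts on $J'/J$ through a group $C_p\rtimes C_m$, with $m$ a power of $2$. Let $J''$ be the preimage of $C_p$. Then
\[
[J]-[J']-\tfrac{p-1}m[J'']
\]
comes from a basic relation, and both $J'$ and $J''$ contain $C_1$. Subtracting such relations repeatedly, we reduce to the case where all subgroups in $\Theta$ contain $C$. Then $\Theta$ is a $p$-relation of $G/C$. This group has order prime to $p$, so the character of $\Theta$ is zero and $t(\Theta)=1$.
\end{proof}

\begin{corollary}\label{S3}
Let $G=S_3$, with quadratic subfield $k$ and a cubic subfield $F$. Suppose that $A$ is semistable at the places with decomposition group $G$, and ordinary at those of them which divide $3$. Then the ETNC for $(h^1(A_L)(1),\Z[G])$ holds if and only if BSD holds for $A$ over $K$, $k$ and $F$.
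\end{corollary}

\begin{proof}
The ETNC implies BSD over the intermediate fields by functoriality \cite{BF}. Conversely, the irreducible characters $1$, $\mathrm{sgn}$, $\rho$ are integral combinations of the permutation characters of $K$, $k$, $F$. So BSD gives the orders of vanishing and the rationality. It also shows that, for each prime $\ell$, the obstruction to the $\ell$-part of the ETNC is the class of a triple $(u_1,u_{\mathrm{sgn}},u_\rho)\in(\Z_\ell^\times)^3$ modulo the image of $K_1(\Z_\ell[G])$.

For $\ell>3$ the group ring is a maximal order and this image is everything. The same holds for $\ell=2$, because $\Z_2[G]=\Z_2[C_2]\times M_2(\Z_2)$ and $\Z_2[C_2]^\times=(\Z_2^\times)^2$.

For $\ell=3$ the units of $\Z_3[C_2]$ give all triples $(x,y,xy)$. The units of $\Z_3[C_3]$ give all $(1,1,z)$ with $z\equiv1\bmod3$. So the only condition is $u_\rho\equiv u_1u_{\mathrm{sgn}}\bmod3$. This says $t(\Theta_0)=1$, which follows from Proposition \ref{tD} and Theorem \ref{alg}.
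\end{proof}

\begin{remark}\label{signs}
Theorem \ref{main} and Corollary \ref{S3} refer to the normalisation \eqref{sign}. The opposite sign of the duality pairing, or of the height pairing, multiplies $t(\Theta)$ by $(-1)^{r(\Theta)}$, where $r(\Theta)=\sum n_H\,\rk A(L^H)$. We have not traced which sign results from the conventions of \cite{BF} and \cite{BM}. If $r(\Theta)$ is odd and $p\equiv3\bmod4$, the theorem shows that the conjecture can only be true with ours.

The question does not arise if $A$ has good reduction at the dihedral places, for then $r(\Theta)$ is even. Indeed, $C(X)$ and $C(U)$ have the same rational cohomology in that case, so Proposition \ref{pf} applies. The base changes and the induction used above preserve parity.
\end{remark}

\appendix

\section{Compatibilities}

The first lemma is the duality theorem of \cite[Ch.\ 6]{Ne}, with the action of $G$ retained.

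\begin{lemma}\label{dual}
If all $U_v$ are Lagrangian, then $C(U)$ has a representative $P^\bullet$ by finitely generated projective $\Lambda$-modules in degrees $0,\dots,3$, with a $G$-invariant pairing $P^\bullet\otimes P^\bullet\to\Z_p[-3]$ which is perfect in each degree and satisfies $\langle x,y\rangle=-(-1)^{|x||y|}\langle y,x\rangle$. In particular $\langle dx,y\rangle$ is alternating on $P^1$.
\end{lemma}

\begin{proof}
Use continuous cochains over $K$ with values in $T\otimes\Lambda$. The Weil pairing and the standard form on $\Lambda$ give a $G$-invariant cup product with values in $\Z_p(1)$. Since $2$ is invertible, we may replace it by a homotopic product which has the stated symmetry on cochains. At $v\in S$ we take its values in $\tau_{\ge2}C^\bullet(K_v,\Z_p(1))$.

This product vanishes on $U_v$. For type (b) this is clear. For type (a), represent $U_v$ by projective modules in degrees $0,1$, and use that the Kummer image is isotropic.

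Write a cochain of $C(U)$ as $(a,u,c)$, with $a$ global, $u\in\bigoplus U_v$ and $c$ local. Nekov\'a\v{r}'s product with parameter $\frac12$ is
\[
(a,u,c)\cup(a',u',c')=\Big(a\cup a',\ \tfrac12\,c\cup(a'+u')+\tfrac12(-1)^{|a|}(a+u)\cup c'\Big).
\]
It takes values in the compactly supported cochains of $\Z_p(1)$, it is $G$-invariant, and it has the stated symmetry. By local Tate duality each $U_v$ is its own orthogonal complement in the derived sense. So Poitou--Tate duality \cite[Thm.\ 6.3.4]{Ne} shows that the product induces a quasi-isomorphism $C(U)\to C(U)^*[-3]$.

Transport the pairing to the minimal projective representative, which lies in degrees $0,\dots,3$, and symmetrise it again. A quasi-isomorphism between minimal complexes is an isomorphism, so the pairing is perfect in each degree. Finally, for $x,y\in P^1$ we have $\langle dx,y\rangle=\langle x,dy\rangle=-\langle dy,x\rangle$.
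\end{proof}

The second lemma is in substance due to Betts and Dokchitser \cite{BD}. It applies to $\mu_{k_v}$, because $k_v/K_v$ has even ramification index or even residue degree.

\begin{lemma}\label{tam}
Let $\Xi$ be a lattice with a positive definite integral form $\mu$ and an isometry $\psi$. Put $c=|(\Xi^*/\mu\Xi)^\psi|$, and let $e$ be the product of the nonzero eigenvalues of $1-\psi$. If $\mu$ is divisible by $2$, or if $\psi$ is the square of an isometry, then $c\equiv e\cdot\disc(\mu\mid\Xi^\psi)$ modulo $\Q^{\times2}$.
\end{lemma}

\begin{proof}
Regard $\Xi$ as a sublattice of $\Xi^*$ by means of $\mu$. Put $\Phi=\Xi^*/\Xi$ and $\Xi'=(1-\psi)\Xi_\Q$.

Suppose $\psi=\xi^2$. The form $\mu((\xi-\xi^{-1})x,y)$ is alternating. It is nondegenerate on $\Phi/\Phi^\psi$, with values in $\Q/\Z$, so $c\equiv|\Phi|=\disc(\mu)$. It is also nondegenerate on $\Xi'$, where $\xi$ has no eigenvalue $\pm1$. Hence $\disc(\mu\mid\Xi')\equiv\det(\xi-\xi^{-1}\mid\Xi')=e$, and the claim follows.

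In general, let $\mathcal B$ be the image of the torsion subgroup of the coinvariants $\Xi_\psi$ in $(\Xi^*)_\psi$. Let $z$ be the index of $\Xi^\psi$ in $\Xi_\psi/tors$. The cohomology sequence of $\Xi\to\Xi^*\to\Phi$ gives
\[
c=[(\Xi^*)^\psi:\Xi^\psi]\cdot|(\Xi_\psi)_{tors}|/|\mathcal B|=\frac{\disc(\mu\mid\Xi^\psi)}{z}\cdot\frac{e}{z}\cdot\frac1{|\mathcal B|}.
\]
The group $\mathcal B$ is the quotient of $\Xi\cap\Xi'$ by the right kernel of the $\Q/\Z$-valued form $\mu(x,(1-\psi)^{-1}y)$. For $x=y$ this form has the value $\mu(x,x)/2$. If $2\mid\mu$ it is therefore alternating, and $|\mathcal B|$ is a square.
\end{proof}

\end{document}
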